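\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Ca}{Cap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bfseries Sphere Theorems in Potential Theory via the Center of Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Borghini, Mascellani and Mazzieri: the capacitary potential $u$ of a smooth bounded domain $\Omega\subset\R^n$, $n\geq3$, satisfies
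\[
\max_{\de\Omega}\frac{|Du|}{n-2}\,\geq\,\Ca(\Omega)^{-\frac1{n-2}},
\]
with equality only for balls. The Stein--Weiss lemma and the weak maximum principle bound the gradient of $u^{-1/(n-2)}$. Integrating this bound along one ray from the center of charge gives both the inequality and its equality case. The characterization of balls by a pinching of the mean curvature follows in a few lines.
\end{abstract}

\noindent\textsc{MSC (2020): 31B15, 35B06, 35B50, 35N25.}

\noindent\underline{Keywords}: capacity, equilibrium measure, subharmonic functions, sphere theorems.

\section{Introduction and statement of the main result}

A conductor $\Omega\subset\R^n$ held at unit voltage generates, in its exterior $E=\R^n\setminus\overline\Omega$, the potential $u$ determined by
\begin{equation}\label{eq:system}
\left\{\begin{array}{rcll}
\Delta u&=&0&\text{in }E,\\
u&=&1&\text{on }\de\Omega,\\
u(x)&\to&0&\text{as }|x|\to+\infty.
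\end{array}\right.
\end{equation}
We work under the hypotheses of~\cite{BMM}.

\begin{defi}\label{def:reg}
We call $(\Omega,u)$ a \emph{regular solution} of~\eqref{eq:system} when $n\geq3$, $\Omega$ is a nonempty bounded open set with smooth boundary and connected exterior $E$, and $u\in\C^\infty(\overline E)$ solves~\eqref{eq:system}. The set $\Omega$ may be disconnected.
\end{defi}

\noindent The capacity, normalized so that a ball of radius $\rho$ has capacity $\rho^{n-2}$, is
\begin{equation}\label{eq:cap}
\Ca(\Omega)=\frac{1}{(n-2)|S^{n-1}|}\,\inf\left\{\int_{\R^n}|D\varphi|^2\,dx\ :\ \varphi\in\C_c^\infty(\R^n),\ \varphi=1\text{ in }\Omega\right\}.
\end{equation}
It is also the total charge of the conductor (see Appendix~\ref{ap}):
\begin{equation}\label{eq:flux}
\Ca(\Omega)=\frac{1}{(n-2)|S^{n-1}|}\int_{\de\Omega}|Du|\,d\sigma .
\end{equation}

Agostiniani and Mazzieri~\cite{AM} deduced from their monotonicity formulas that, for a given capacity, the peak field strength is smallest on a ball. The main result of Borghini, Mascellani and Mazzieri is that there is no other minimizer.

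\begin{theo}[{\cite[Theorem~1.2]{BMM}}]\label{thm:main}
Every regular solution $(\Omega,u)$ of~\eqref{eq:system} satisfies
\begin{equation}\label{eq:main}
\frac1{\Ca(\Omega)}\,\leq\,\left(\max_{\de\Omega}\frac{|Du|}{n-2}\right)^{n-2}.
\end{equation}
Equality holds exactly when $\Omega$ is a ball, in which case $u$ is rotationally symmetric.
\end{theo}

\noindent The purpose of this paper is to give a simpler proof. It consists of Lemma~\ref{lem:SW}, Proposition~\ref{pro:grad} and the first proof in Section~\ref{sec:rigid}, about one page in all. It relies only on the maximum principle and on the representation of $u$ by Coulomb's law.

\begin{rem}
For $n=3$ the theorem goes back to Payne and Philippin~\cite{PP}. Their argument uses the Poincar\'e--Faber--Szeg\H{o} inequality and extends to all dimensions, as explained in~\cite[Remark~1.3]{BMM}. Other routes to the equality case, inspired by a gradient estimate of Colding~\cite{Col}, appear in the revised version of~\cite{AM} (see Theorem~4.2 there) and, for the $p$-capacity of convex bodies, in Fogagnolo, Mazzieri and Pinamonti~\cite[Theorem~1.3]{FMP}. These are the closest antecedents of our argument. We compare the methods in Section~\ref{sec:strategy}.
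\end{rem}

\subsection{An analytic consequence - Sphere Theorem I}

As in~\cite{BMM}, the capacity can be traded for the area of the boundary.

\begin{cor}[{\cite[Corollary~1.4]{BMM}}]
Let $(\Omega,u)$ be a regular solution and define $s>0$ by $|\de\Omega|=|S^{n-1}|\,s^{n-1}$. If $|Du|\leq(n-2)/s$ on $\de\Omega$, then $\Omega$ is a ball.
\end{cor}

\begin{proof}
By~\eqref{eq:flux}, $\Ca(\Omega)\leq s^{n-2}$. So the left side of~\eqref{eq:main} is at least $s^{2-n}$, while the right side is at most $s^{2-n}$, and equality holds.
\end{proof}

\subsection{A geometric consequence - Sphere Theorem II}

Let $H$ be the sum of the principal curvatures of $\de\Omega$, with the sign for which $H=(n-1)/\rho$ when $\Omega$ is a ball of radius $\rho$. In~\cite{BMM} the next result is obtained from Theorem~\ref{thm:main} and an inequality imported from~\cite{AM}. We prove it without that input in Section~\ref{sec:rigid}.

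\begin{theo}[{\cite[Theorem~1.8 and Corollary~1.9]{BMM}}]\label{thm:geo}
For every bounded domain $\Omega\subset\R^n$, $n\geq3$, with smooth boundary,
\begin{equation}\label{eq:geo}
\Ca(\Omega)^{-\frac1{n-2}}\,\leq\,\max_{\de\Omega}\frac{|H|}{n-1},
\end{equation}
with equality exactly for balls. In particular, if $|H|\leq(n-1)\Ca(\Omega)^{-1/(n-2)}$ on $\de\Omega$, then $\Omega$ is a ball.
\end{theo}

\section{Methods and strategy of the proof}\label{sec:strategy}

\subsection{Center of charge vs \texorpdfstring{$P$}{P}-function}

Set $v=u^{-1/(n-2)}$. The earlier proofs revolve around the $P$-function $|Dv|^2$, whose maximum principle is due to~\cite{PP} and was extended to the $p$-Laplacian in~\cite{GS}. In~\cite{BMM} this function is, up to a constant factor, the scalar curvature of a conformal metric on the compactified exterior. Its elliptic inequality is extended weakly across the point at infinity, and rigidity comes from an argument of Obata type. In~\cite{AM,FMP} the conformal model is a cylinder, and rigidity comes from a splitting principle.

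The shortest form of this approach that we know drops the conformal language and uses Colding's identity~\cite{Col}, which expresses $\Delta(u|Dv|^2)$ through the traceless Hessian of $v^2$. Even then the equality case takes three further steps. One shows by the strong maximum principle that $|Dv|$ is constant, one returns to the identity to obtain an equation for the Hessian, and one classifies the solutions of that equation.

Our proof of Theorem~\ref{thm:main} has none of these three steps. It uses the gradient bound only as an inequality, and never asks when that inequality is saturated. The point is that, with the origin at the center of charge, the expansion of $v$ at infinity has no constant term. The gradient bound then controls the size of $\Omega$ directly. The bound itself also needs no identity for the $P$-function, since it just says that $u$ lies above a subharmonic function which, like $u$, vanishes at infinity.

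The gradient bound is known~\cite{BMM,AM,FMP}, and the subharmonicity, with the proof given below, is due to Stein and Weiss~\cite{SW}. Our last step, evaluating the potential at the origin, is also used by Clark and Laugesen~\cite{CL} in their study of moments of equilibrium measures. What we have not found in the literature is the derivation of rigidity from the gradient bound by way of the center of charge.

\subsection{Outline of the proof}

Extend $u$ by $1$ in $\Omega$, so that $0<u\leq1$ in $\R^n$. Coulomb's law (Proposition~\ref{pro:coulomb}) reads
\begin{equation}\label{eq:coulomb}
u(x)=\Ca(\Omega)\int_{\de\Omega}|x-y|^{2-n}\,d\mu(y),\qquad x\in\R^n,
\end{equation}
where $\mu$ is a probability measure with positive density on $\de\Omega$. Its barycenter is the \emph{center of charge}. All our statements are invariant under dilations and translations, so in the proofs we assume
\begin{equation}\label{eq:norm}
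\Ca(\Omega)=1,\qquad\int_{\de\Omega}y\,d\mu(y)=0,
\end{equation}
and we write
\[
m=\max_{\de\Omega}\frac{|Du|}{n-2},\qquad R=\max_{y\in\overline\Omega}|y|.
\]
For $|y|\leq R\leq|x|/2$, Taylor's formula gives
\[
|x-y|^{2-n}=|x|^{2-n}\left(1+(n-2)\frac{x\cdot y}{|x|^2}+O\Big(\frac{R^2}{|x|^2}\Big)\right).
\]
The linear term integrates to zero by~\eqref{eq:norm}. Hence
\begin{equation}\label{eq:exp}
v(x)=|x|+O\big(R^2/|x|\big)\qquad\text{for }|x|\geq2R,
\end{equation}
with an implied constant depending only on $n$. Differentiating~\eqref{eq:coulomb} also shows that
\begin{equation}\label{eq:expD}
|x|^{n-1}|Du(x)|\to n-2\qquad\text{as }|x|\to+\infty.
\end{equation}

In Section~\ref{sec:grad} we prove that $|Dv|\leq m$. In Section~\ref{sec:rigid} we compare this with~\eqref{eq:exp} along a ray. The leading terms give $m\geq1$, which is~\eqref{eq:main}. When $m=1$, the constant terms give $R\leq1$, which forces $\Omega$ to be the unit ball. We also recover the pointwise complement to Theorem~\ref{thm:main}.

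\begin{theo}[{\cite[Theorem~2.6]{BMM}}]\label{thm:ext}
Every regular solution $(\Omega,u)$ of~\eqref{eq:system} satisfies
\begin{equation}\label{eq:ext}
|Du|\,\leq\,u^{\frac{n-1}{n-2}}\,\max_{\de\Omega}|Du|\qquad\text{in }E.
\end{equation}
Equality holds at some point of $E$ exactly when $\Omega$ is a ball.
\end{theo}

\section{Gradient bound via weak maximum principle}\label{sec:grad}

From now on $a=(n-2)/(n-1)$.

\begin{lem}[Stein--Weiss~\cite{SW}]\label{lem:SW}
If $u$ is harmonic, then $\Delta|Du|^a\geq0$ wherever $Du\neq0$.
\end{lem}

\begin{proof}
Put $e=Du/|Du|$. Since $D|Du|^2=2D^2u\,Du$ and $\Delta|Du|^2=2|D^2u|^2$, the chain rule gives
\[
\Delta|Du|^a=a\,|Du|^{a-2}\Big(|D^2u|^2-\frac n{n-1}\,|D^2u\,e|^2\Big).
\]
Let $\lambda$ be an eigenvalue of $D^2u$ of largest modulus, so that $|D^2u\,e|\leq|\lambda|$. The other $n-1$ eigenvalues add up to $-\lambda$, so their squares add up to at least $\lambda^2/(n-1)$. Thus $|D^2u|^2\geq\frac n{n-1}\lambda^2$.
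\end{proof}

\begin{pro}\label{pro:grad}
For a regular solution $(\Omega,u)$ we have
\begin{equation}\label{eq:wu}
w:=\left(\frac{|Du|}{(n-2)\,m}\right)^{a}\leq\,u\qquad\text{in }\overline E.
\end{equation}
Equivalently, $|Dv|\leq m$ in $\overline E$.
\end{pro}

\begin{proof}
The continuous function $w-u$ is nonpositive on $\de\Omega$ and tends to $0$ at infinity. So, for $\varepsilon>0$, the open set $A=\{w-u>\varepsilon\}$ has compact closure in $E$, and $w-u=\varepsilon$ on $\de A$. In $A$ we have $Du\neq0$, so $w-u$ is smooth and subharmonic there by Lemma~\ref{lem:SW}. By the weak maximum principle $A$ is empty, which proves~\eqref{eq:wu}. Finally,
\[
|Dv|=\frac{|Du|}{n-2}\,u^{-1/a}=m\,(w/u)^{1/a}.\qedhere
\]
\end{proof}

\section{Proof of the inequalities and of the rigidity statements}\label{sec:rigid}

For the ball of radius $\rho$ about the origin, $u=(\rho/|x|)^{n-2}$ in $E$, and equality holds in~\eqref{eq:main}, \eqref{eq:geo} and~\eqref{eq:ext}. It remains to prove the inequalities and the converse implications.

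\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a unit vector $\theta$ with $R\theta\in\de\Omega$. Then $v(R\theta)=1$, and $r\theta\in E$ for all $r>R$. By~\eqref{eq:exp} and Proposition~\ref{pro:grad},
\begin{equation}\label{eq:ray}
r+O(R^2/r)\,=\,v(r\theta)\,\leq\,1+m\,(r-R)\qquad\text{for }r\geq2R.
\end{equation}
Dividing by $r$ and letting $r\to+\infty$ gives $m\geq1$, which is~\eqref{eq:main}.

If $m=1$, then $r$ cancels from the two sides of~\eqref{eq:ray}, and letting $r\to+\infty$ gives $R\leq1$. So $\Omega$ lies in the open unit ball $B$, and $|y|^{2-n}\geq1$ on $\de\Omega$. On the other hand,
\begin{equation}\label{eq:origin}
\int_{\de\Omega}|y|^{2-n}\,d\mu(y)=u(0)\leq1.
\end{equation}
Since $\mu$ is a probability measure with positive density, $|y|=1$ on all of $\de\Omega$. Thus $\Omega$ is open and closed in $B$, so $\Omega=B$. By uniqueness, $u=|x|^{2-n}$ in $E$.
\end{proof}

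\noindent The other two theorems follow by looking at a point where $w$ touches $u$.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Inequality~\eqref{eq:ext} is~\eqref{eq:wu}. Suppose that the set $\{x\in E:w(x)=u(x)\}$, which is closed in $E$, is nonempty. Near each of its points $Du\neq0$, so $w-u\leq0$ is subharmonic there and vanishes identically by the strong maximum principle. The set is therefore open, hence equal to $E$, and $|Dv|\equiv m$. But $|Dv|\to1$ at infinity by~\eqref{eq:exp} and~\eqref{eq:expD}. So $m=1$ and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Assume first that $E$ is connected, and let $\nu$ be the unit normal to $\de\Omega$ pointing into $E$. On $\de\Omega$ we have $Du=-|Du|\,\nu$ and $0=\Delta u=D^2u(\nu,\nu)+H\,\de_\nu u$, so that $\de_\nu|Du|=-H|Du|$. At a point where $|Du|$ attains its maximum over $\de\Omega$ we have $w=u=1$. There~\eqref{eq:wu} yields
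\[
-aH=\de_\nu w\,\leq\,\de_\nu u=-(n-2)\,m,
\]
that is, $H/(n-1)\geq m$. Now~\eqref{eq:geo} and its equality case follow from Theorem~\ref{thm:main}.

If $E$ has bounded components, fill them in to obtain a domain $\Omega'$ with $\de\Omega'\subset\de\Omega$. The capacity does not change, because a competitor in~\eqref{eq:cap} can be reset to $1$ on these components. So~\eqref{eq:geo} holds, and equality forces $\Omega'$ to be a ball of radius $\rho=\Ca(\Omega)^{1/(n-2)}$. A point of $\de\Omega\setminus\de\Omega'$ farthest from the center lies at some distance $r<\rho$ from it. There $|H|/(n-1)\geq1/r>1/\rho$, so equality cannot occur in this case.
\end{proof}

\begin{rem}
The proof is quantitative. Let $\rho=\Ca(\Omega)^{1/(n-2)}$, and let $R$ be the radius of the smallest ball about the center of charge that contains $\Omega$. Then
\[
0\,\leq\,1-\frac\rho R\,\leq\,C(n)\,\sqrt{m\rho-1}.
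\]
Indeed, take $\rho=1$. Then $R\geq1$ by~\eqref{eq:origin}, and~\eqref{eq:ray} gives $R-1\leq(m-1)\,r+O(R^2/r)$ for $r\geq2R$. If $0<m-1\leq1/4$, choose $r=R/\sqrt{m-1}$. The case $m=1$ was treated above, and for $m-1>1/4$ any $C(n)\geq2$ will do.
\end{rem}

\appendix
\section{Classical facts on the capacitary potential}\label{ap}

For a regular solution, the maximum principle gives $0<u<1$ in $E$ and the uniqueness of $u$, while Hopf's lemma gives $Du=-|Du|\,\nu\neq0$ on $\de\Omega$; see~\cite[Chapters~2 and~3]{GT}. Formulas~\eqref{eq:flux} and~\eqref{eq:coulomb} are also textbook material~\cite{Kel}. We include their standard proof for completeness.

\begin{pro}\label{pro:coulomb}
Let $(\Omega,u)$ be a regular solution, with $u$ extended by $1$ in $\Omega$, and let $Q=\int_{\de\Omega}|Du|\,d\sigma$. Then~\eqref{eq:flux} holds, and~\eqref{eq:coulomb} holds with $d\mu=Q^{-1}|Du|\,d\sigma$.
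\end{pro}

\begin{proof}
Integration by parts gives
\begin{equation}\label{eq:parts}
\int_E Du\cdot D\varphi\,dx=\int_{\de\Omega}\varphi\,|Du|\,d\sigma\qquad\text{for all }\varphi\in\C_c^\infty(\R^n).
\end{equation}
Take smooth functions $\eta_j$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $0\leq\eta_j'\leq1+1/j$ and $\eta_j'\to1$ in $(0,1)$. Each $\eta_j(u)$ is a competitor in~\eqref{eq:cap}, and $\int_E\eta_j'(u)|Du|^2\,dx=Q$ by~\eqref{eq:parts}. Hence the infimum in~\eqref{eq:cap} is at most $Q$ and, by Fatou's lemma, $\int_E|Du|^2\,dx\leq Q$. For any competitor $\varphi$, \eqref{eq:parts} and the Cauchy--Schwarz inequality then give $Q^2\leq Q\int|D\varphi|^2\,dx$. So the infimum equals $Q$, which is~\eqref{eq:flux}.

Since $u$ is locally Lipschitz, \eqref{eq:parts} also says that, as a distribution on $\R^n$, $-\Delta u$ is the measure $|Du|\,d\sigma$ on $\de\Omega$. The function
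\[
U(x)=\frac1{(n-2)|S^{n-1}|}\int_{\de\Omega}|x-y|^{2-n}\,|Du(y)|\,d\sigma(y)
\]
has the same Laplacian and tends to $0$ at infinity. It is continuous on $\R^n$, being a single layer potential with bounded density on a smooth compact hypersurface. By Weyl's lemma $u-U$ is harmonic in $\R^n$. It vanishes at infinity, so $u=U$, which is~\eqref{eq:coulomb}.
\end{proof}

\end{document}
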